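\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[top=1in, bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Bounding the probability that linear optics entangles single photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Single photons can be entangled by sending them through a fixed interferometer and measuring some of the outputs, but only with some probability. We prove two upper bounds on this probability, valid for any number of helper photons and any measurement. First, a state of $n$ dual-rail qubits with maximally mixed one-qubit marginals is produced with probability at most $e^{-n/120}$, even if the state may depend on the outcome. Hence the optimal success probability is $2^{-\Theta(n)}$ for the $n$-qubit GHZ state and for $n$ parallel conditional sign gates. Second, a given Bell state is heralded with probability at most $2/5$. This proves the bound of $1/2$ suggested by Knill in 2003, and it lowers his upper bound for the conditional sign gate from $3/4$ to $2/5$. The first result uses Berkowitz and Devlin's method of bounding a permanent by applying concentration of measure to Glynn's estimator.
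\end{abstract}

\section{Introduction}\label{section intro}
A \textit{static scheme} in linear optics begins with $m$ identical photons in $m$ different modes, together with any number of empty modes. It applies a fixed passive interferometer, keeps a fixed set of \textit{signal modes}, and measures the others. Certain outcomes are accepted, and the state then left in the signal modes is said to be \textit{heralded}. We put no limit on $m$ and allow any measurement of the non-signal modes, so photon loss is included. A \textit{dual-rail qubit} is a pair of modes holding exactly one photon.

Such schemes are the basic components of linear-optical quantum computing \cite{klm} (see \cite{forbes} for a survey). Typical tasks are to prepare the Bell state
\[
\Phi = \tfrac{1}{\sqrt2}\big(\ket{1100}+\ket{0011}\big)
\]
or its $n$-qubit analogue, the GHZ state, and to apply the \textit{conditional sign gate} $\CS$, which acts on two modes by $\ket{jk}\mapsto(-1)^{jk}\ket{jk}$ for $j,k\in\{0,1\}$. Write $P_{\max}$ for the supremum of the success probabilities of static schemes for a task. Constructions give $P_{\max}(\CS)\ge 2/27$ \cite{knill02}, and they herald the GHZ state, up to a known sign, with probability $2^{1-2n}$ \cite{gimeno, bartolucci}.

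Upper bounds are harder to come by, because the amplitudes are permanents of matrices of unlimited size. The following is due to Knill \cite{knill03}.

\begin{theorem}[Knill, 2003]\label{knill theorem}
Before the measurement, every mode of a static scheme holds at most one photon on average. Consequently $P_{\max}(\CS)\le 3/4$.
\end{theorem}

A bound for one gate cannot simply be raised to a power, since a scheme for many gates need not split into independent pieces. The scaling of multi-mode gates was raised by Scheel and Audenaert \cite{scheel}, who found only polynomial decay in a one-mode model problem. For single-photon inputs the basic question is the following.

\paragraph*{Question A:} Must a static scheme that entangles $n$ qubits have exponentially small success probability, however many helper photons it uses?

\paragraph*{}For two qubits, Knill \cite[Discussion]{knill03} proposed a specific bound as plausible, and he noted that one $\CS$ gate suffices to make $\Phi$.

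\paragraph*{Question B:} Is $P_{\max}(\Phi)\le 1/2$?

\paragraph*{}Eisert \cite{eisert} showed that the optimum for the one-mode nonlinear sign gate is $1/4$. For two qubits there are numerical optimizations \cite{uskov, stanisic} and impossibility proofs \cite{stanisic, singh} for fixed small numbers of photons. For unlimited helpers, we know of no improvement on the bound $3/4$ and of no exponential bound.

We answer both questions in the affirmative. The first answer is a stability result in terms of the following parameter.

\paragraph*{Definition:} For a state $\rho$ of $n$ qubits with one-qubit marginals $\rho^{(1)},\ldots,\rho^{(n)}$, let
\[
\delta(\rho)=\sum_{i=1}^n \lambda_{\min}(\rho^{(i)}).
\]

A pure state has $\delta=0$ exactly when it is a product state. At the other extreme, $\delta=n/2$ for the GHZ state, for $n/2$ Bell pairs, and for every graph state without isolated vertices.

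\begin{theorem}\label{main theorem}
Consider a static scheme whose signal consists of $n$ pairs of modes. Let $\mu$ be the reduced state of the signal before the measurement, and let $\Pi$ be the projection onto the states with one photon in each pair.
\begin{itemize}
\item[(i)] There is an orthonormal basis of each qubit such that, in the resulting product basis,
\[
\sum_{v\in\{0,1\}^n} e^{|v|/60}\,\bra{v}\mu\ket{v}\le 1,
\]
where $|v|$ is the number of ones in $v$.
\item[(ii)] If $\Pi\mu\Pi\succeq\sum_h p_h\rho_h$ for numbers $p_h\ge0$ and $n$-qubit states $\rho_h$, then $\sum_h p_h\, e^{\delta(\rho_h)/60}\le 1$.
\end{itemize}
\end{theorem}

The hypothesis of (ii) holds when outcome $h$ has probability $p_h$ and heralds $\rho_h$, because $\mu$ is the average of the conditional states. It also holds for postselected schemes, which condition on $\Pi$ as well.

\begin{corollary}\label{main corollary}
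A static scheme whose accepted outcomes all give $n$-qubit states with maximally mixed one-qubit marginals succeeds with probability at most $e^{-n/120}$. Moreover, for $k$ gates applied in parallel,
\[
(2/27)^k\le P_{\max}(\CS^{\otimes k})\le e^{-k/60}.
\]
\end{corollary}

We have not tried to optimize the constant. The base $e^{1/60}$ cannot be raised above $2$: putting each of two photons in an equal superposition of two rails, and then exchanging one rail between the pairs, gives a postselected Bell state with probability $1/2$.

\begin{conjecture}\label{main conjecture}
In Theorem \ref{main theorem}(ii), one has $\sum_h p_h2^{\delta(\rho_h)}\le1$.
\end{conjecture}

For one heralded Bell state, a finer argument gives more than Question B asks for.

\begin{theorem}\label{bell theorem}
Let $\mu$ be the reduced state of four signal modes of a static scheme before the measurement. If $\mu\succeq p\ket{\Phi}\bra{\Phi}$, then $p\le 2/5$. In particular,
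\[
P_{\max}(\CS)\le P_{\max}(\Phi)\le 2/5.
\]
\end{theorem}

\subsection*{Structure of paper}
Our method comes from Berkowitz and Devlin \cite{bd}. They showed that a contraction far from the extremal matrices has an exponentially small permanent, by bounding Glynn's estimator with a norm of a random vector and proving that this norm is concentrated. (Their theorem was applied to the entanglement entropy of free bosons in \cite{kagamihara}.) In our setting the matrix may differ from the identity in a vanishing fraction of its dimensions, so we need estimates that do not depend on its order.

Section \ref{section set-up} expresses photon counts through Glynn's estimator. Section \ref{section many} proves Theorem \ref{main theorem} by using concentration twice, once for random phases on the photons and once for random phases on the qubits. Section \ref{section bell} proves Theorem \ref{bell theorem}. There the concentration inequality is too wasteful, and we replace it with a direct second-moment estimate. Section \ref{section conclusion} lists what remains open.

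\section{Definitions and set-up with permanents}\label{section set-up}
We represent states of light by polynomials, with one variable for each mode. The monomials $z^\alpha$ are orthogonal with $\Vert z^\alpha\Vert^2=\alpha!$, and multiplication by $z_u$ is adjoint to $\partial_u$. A matrix $W$ acts by $(\Gamma(W)f)(z)=f(W^Tz)$. On polynomials of degree $k$ this is the restriction of $W^{\otimes k}$ to symmetric tensors. Thus $\Gamma$ respects products and adjoints, and $0\preceq W\preceq W'$ implies $\Gamma(W)\preceq\Gamma(W')$. For matrices, $\Vert\cdot\Vert$ is the operator norm and $\Vert\cdot\Vert_{HS}$ is the Hilbert--Schmidt norm.

The input state is $\omega=x_1x_2\cdots x_m$. The output is $\Psi=\Gamma(C)\omega$, where $C$ has $m$ orthonormal columns. Let $A$ consist of the rows of $C$ indexed by the signal modes, and put
\[
\gamma=AA^*,\qquad\text{so that}\qquad 0\preceq\gamma\preceq I.
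\]
Let $N_u$ be the random number of photons found if mode $u$ of $\Psi$ is measured. For a signal mode, $\E[N_u]=\gamma_{uu}$. A unitary change of basis $V$ of the signal modes replaces $A$ by $VA$.

We have $\langle\omega,\Gamma(M)\omega\rangle=\per(M)$ for every $m\times m$ matrix $M$. For a diagonal matrix $W=\operatorname{diag}(w_u)$ on the signal modes, this gives the standard generating function (see, e.g., \cite{ivanov})
\begin{equation}\label{generating function}
\E\Big[\prod_u w_u^{N_u}\Big]=\langle\Psi,\Gamma(W\oplus I)\Psi\rangle=\per(M_W),\qquad M_W:=I+A^*(W-I)A.
\end{equation}
Multiplying out shows that
\begin{equation}\label{defect}
I-M_W^*M_W=A^*(I-W^*W)A+A^*(W-I)^*(I-\gamma)(W-I)A.
\end{equation}

\subsection*{Passing to random phases}
Let $\T$ be the unit circle and let $X$ be uniform on $\T^m$. The identity of Glynn \cite{glynn} and Gurvits \cite{gurvits} reads $\per(M)=\E[\prod_j\overline{X}_j(MX)_j]$, as one checks by expanding the product. Since $|y|\le\exp[(|y|^2-1)/2]$ for $y\in\C$ and $\Vert X\Vert^2=m$, we get
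\begin{equation}\label{glynn bound}
|\per(M)|\le\E\exp\Big[-\tfrac12X^*(I-M^*M)X\Big].
\end{equation}

\section{Proof of Theorem \ref{main theorem} ($n$ qubits)}\label{section many}
Let $\gamma_i$ be the $2\times2$ diagonal block of $\gamma$ belonging to the $i$th pair. Choose the basis of that pair so that
\[
\gamma_i=\operatorname{diag}(a_i,b_i),\qquad 1\ge a_i\ge b_i\ge0.
\]
A photon in the first mode encodes $0$, and a photon in the second encodes $1$. Let $\beta=\sum_ib_i$, and let $\Q$ be the event that every pair holds exactly one photon. We will show that $\pr(\Q)$ is exponentially small in $\beta$, while the number of ones is unlikely to be much larger than $\beta$.

\subsection*{Concentration on the torus}
We use the sharp logarithmic Sobolev inequality for the circle, which passes to products by tensorization \cite{ledoux}.

\begin{theorem}[Weissler \cite{weissler}, 1980]\label{lsi}
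For a smooth positive function $g$ on $\T^m$,
\[
\E[g^2\log g^2]-\E[g^2]\log\E[g^2]\le2\,\E[\Vert\nabla g\Vert^2],
\]
where the gradient is taken in the angles $\theta_j$ of $X_j=e^{i\theta_j}$.
\end{theorem}

The next lemma is an instance of Herbst's argument (see \cite{ledoux}).

\begin{lemma}\label{concentration}
Let $Z=\Vert FX-f\Vert^2$, where $F$ is a linear map with $\Vert F\Vert\le1$ and $f$ is a fixed vector. Then for every real $\lambda<1/2$,
\[
\log\E[e^{\lambda Z}]\le\frac{\lambda\,\E[Z]}{1-2\lambda}.
\]
\end{lemma}
\begin{proof}
We have $\Vert\nabla Z\Vert^2\le4\Vert F^*(FX-f)\Vert^2\le4Z$. Let $L(\lambda)=\log\E[e^{\lambda Z}]$. Theorem \ref{lsi} with $g=e^{\lambda Z/2}$ gives $\lambda L'-L\le2\lambda^2L'$. Hence $(1-2\lambda)L(\lambda)/\lambda$ is nonincreasing on each side of $0$, and it tends to $\E[Z]$ at $0$. It is therefore at most $\E[Z]$ for $\lambda>0$ and at least $\E[Z]$ for $\lambda<0$. Multiplying by $\lambda/(1-2\lambda)$ gives the claim in both cases.
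\end{proof}

\begin{proposition}\label{tails}
For a set $R$ of signal modes, let $N_R=\sum_{u\in R}N_u$ and $t_R=\sum_{u\in R}\gamma_{uu}$. With $\ell=\frac12\log\frac43=0.1438\ldots$, we have
\[
\E[e^{\ell N_R}]\le e^{t_R/4}\qquad\text{and}\qquad\E[e^{-\ell N_R}]\le e^{-t_R/10}.
\]
\end{proposition}
\begin{proof}
Let $W$ equal $w\in(0,\sqrt2)$ on $R$ and $1$ elsewhere, and let $A_R$ consist of the rows of $A$ in $R$. The last term of \eqref{defect} is positive semidefinite, so $M_W^*M_W-I\preceq(w^2-1)A_R^*A_R$. Also $\Vert A_R\Vert\le1$ and $\E[\Vert A_RX\Vert^2]=t_R$. By \eqref{generating function}, \eqref{glynn bound} and Lemma \ref{concentration},
\[
\E[w^{N_R}]\le\E\exp\Big[\frac{w^2-1}{2}\Vert A_RX\Vert^2\Big]\le\exp\Big[\frac{(w^2-1)t_R}{2(2-w^2)}\Big].
\]
Take $w^2=4/3$ and $w^2=3/4$.
\end{proof}

\subsection*{The probability of one photon in each pair}
Proposition \ref{tails} makes $\Q$ unlikely when many pairs hold nearly two photons on average. It says nothing about $\Q$ when, for instance, $a_i=b_i=1/2$ for all $i$. That case needs a second family of random phases.

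\begin{proposition}\label{leakage}
We have $\displaystyle\pr(\Q)\le\exp\Big[-\frac16\sum_{i=1}^n\big(a_i(1-a_i)+b_i(1-b_i)\big)\Big]$.
\end{proposition}
\begin{proof}
For $y\in\C^n$, let $W_y$ multiply both modes of the $i$th pair by $y_i$, and write $M_y=M_{W_y}$. If $Y$ is uniform on $\T^n$, then extracting a coefficient from \eqref{generating function} gives
\[
\pr(\Q)=\E\Big[\per(M_Y)\prod_i\overline{Y}_i\Big]\le\E\big[|\per(M_Y)|\big].
\]
Fix $y\in\T^n$. Since $W_y$ is unitary, \eqref{defect} shows that $0\preceq I-M_y^*M_y\preceq I$. Apply Lemma \ref{concentration} to the square root of this matrix, with $\lambda=-1/2$. Together with \eqref{glynn bound}, this yields $|\per(M_y)|\le e^{-Z(y)/4}$, where
\[
Z(y)=\tr(I-M_y^*M_y)=\Vert Fy-f\Vert_{HS}^2,\qquad Fy=(I-\gamma)^{1/2}W_yA,\quad f=(I-\gamma)^{1/2}A.
\]

We claim that $\Vert Fy\Vert_{HS}\le\Vert y\Vert$ for all $y\in\C^n$. Let $g_u\in[0,1]$ be the eigenvalues of $\gamma$, and let $w_{uv}$ be the entries of $W_y$ in an orthonormal eigenbasis of $\gamma$. As $W_y$ is normal, $\sum_{u,v}|w_{uv}|^2g_u=\sum_{u,v}|w_{uv}|^2g_v$. Therefore
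\[
\Vert Fy\Vert_{HS}^2=\sum_{u,v}|w_{uv}|^2(1-g_u)g_v=\frac12\sum_{u,v}|w_{uv}|^2(g_u+g_v-2g_ug_v)\le\frac12\Vert W_y\Vert_{HS}^2=\Vert y\Vert^2.
\]
So Lemma \ref{concentration} applies to $Z(Y)$, and $\lambda=-1/4$ gives $\pr(\Q)\le\exp(-\E[Z(Y)]/6)$. Finally, with $e_i$ the standard basis of $\C^n$,
\[
\E[Z(Y)]=\Vert f\Vert_{HS}^2+\sum_i\Vert Fe_i\Vert_{HS}^2\ge\sum_i\tr\big((I-\gamma_i)\gamma_i\big).\qedhere
\]
\end{proof}

\subsection*{Finishing the proof for $n$ qubits}
We may assume $\pr(\Q)>0$. Since $a_i(1-a_i)\ge b_i(1-a_i)$, Proposition \ref{leakage} implies
\begin{equation}\label{first bound}
-\log\pr(\Q)\ge\frac16\sum_ib_i(2-a_i-b_i).
\end{equation}
Next let $J=\{i:(a_i+b_i)/10>\ell\}$, and let $R$ contain both modes of each pair in $J$. On $\Q$ we have $N_R=|J|$, so $\pr(\Q)e^{-\ell|J|}\le e^{-t_R/10}$ by Proposition \ref{tails}. Because $0\le b_i\le1$, it follows that
\begin{equation}\label{second bound}
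-\log\pr(\Q)\ge\sum_{i\in J}\Big(\frac{a_i+b_i}{10}-\ell\Big)\ge\sum_{i=1}^nb_i\Big(\frac{a_i+b_i}{10}-\ell\Big).
\end{equation}
Adding $3/8$ of \eqref{first bound} to $5/8$ of \eqref{second bound} cancels the terms in $a_i+b_i$ and leaves
\[
-\log\pr(\Q)\ge\frac{1-5\ell}{8}\,\beta\ge\frac{\beta}{30}.
\]

Now let $B$ be the set of second modes of the pairs, so that $t_B=\beta$. By H\"older's inequality and Proposition \ref{tails},
\[
\E\big[\mathbf{1}_{\Q}\,e^{2\ell N_B/17}\big]\le\pr(\Q)^{15/17}\,\E[e^{\ell N_B}]^{2/17}\le e^{-\beta/34}e^{\beta/34}=1.
\]
On $\Q$, the photon counts spell out a string $v\in\{0,1\}^n$ with $|v|=N_B$, and each $v$ occurs with probability $\bra{v}\mu\ket{v}$. As $2\ell/17>1/60$, this proves (i).

When a state $\rho$ is measured in any product basis, its $i$th qubit reads $1$ with probability at least $\lambda_{\min}(\rho^{(i)})$. Jensen's inequality then gives $\sum_ve^{|v|/60}\bra{v}\rho\ket{v}\ge e^{\delta(\rho)/60}$, so (ii) follows from (i). \qed

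\begin{proof}[Proof of Corollary \ref{main corollary}]
The first statement is the case $\delta(\rho_h)=n/2$ of (ii). For the second, beam splitters turn two photons into $(z_1+z_3)(z_2+z_4)/2$. Applying $\CS$ to modes $1$ and $2$ gives
\[
\tfrac12\big(z_1(z_4-z_2)+z_3(z_2+z_4)\big),
\]
and a beam splitter on modes $2$ and $4$ turns this into $\Phi$. That beam splitter commutes with the measurement of the helper modes. Hence a static scheme for $\CS^{\otimes k}$ yields a static scheme for $\Phi^{\otimes k}$ with the same success probability, and the first statement applies with $n=2k$. The lower bound uses $k$ copies of the gate in \cite{knill02}.
\end{proof}

\section{Proof of Theorem \ref{bell theorem} (a better bound for one Bell pair)}\label{section bell}
To find a given two-photon state in the signal, one annihilates that state and asks that no further signal photon be present. We will show that the number of further photons is often positive. There are two extreme cases. If four input photons go straight to the signal, exactly two remain. If the signal is spread thinly over many input photons, the number that remain has mean $6$ and variance $12$ in the limit. The polynomial $(N-5)(N-6)$ has expectation $12$ in both cases, and it turns out to control all the cases in between.

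\subsection*{Set-up for one Bell pair}
After a unitary change of the four signal modes, we have $\Phi=(z_1^2+z_2^2+z_3^2+z_4^2)/\sqrt8$. Assume $p>0$. In the state $\Phi$, every mode of the signal space has mean photon number $1/2$, so $\gamma$ is invertible. Define
\[
U=\gamma^{-1/2}A,\qquad K=U^*U,\qquad S=U^TU,\qquad\varepsilon=1-\lambda_{\min}(\gamma).
\]
Since $UU^*=I$, the matrix $K$ is an orthogonal projection of rank $4$, and the symmetric matrix $S$ satisfies $SK=S$ and $S^*S=K$. Put
\[
q=\sum_{j<k}S_{jk}\frac{\omega}{x_jx_k},\qquad N=\sum_{l,i}K_{li}\,x_l\partial_i.
\]
The operator $N$ counts the photons in the range of $K$. It is self-adjoint with nonnegative integer eigenvalues, and $\Gamma(I-K+\varepsilon K)=\varepsilon^N$, where $0^0=1$.

\begin{lemma}\label{test vector}
We have $p\le\frac12\sqrt{1-\varepsilon}\;\langle q,\varepsilon^Nq\rangle$.
\end{lemma}
\begin{proof}
Let $G=(\gamma^{-1/2})^T\gamma^{-1/2}$, and let $\varphi$ be the quadratic in the signal variables with $\overline\varphi(z)=z^TGz/\sqrt8$, where the bar conjugates coefficients. As a product of two positive definite matrices, $G$ has positive eigenvalues. The AM--GM inequality gives
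\[
\langle\varphi,\Phi\rangle=\tfrac14\tr G\ge(\det\gamma)^{-1/4}\ge(1-\varepsilon)^{-1/4}.
\]
By the chain rule and the identity $A^TGA=S$,
\[
\overline\varphi(\partial)\Psi=\Gamma(C)\,\overline\varphi(A\partial)\omega=\Gamma(C)q/\sqrt2.
\]
The projection onto the vacuum of the signal modes is $\Gamma(0\oplus I)$. Hence
\[
\bra{\varphi}\mu\ket{\varphi}=\Vert\Gamma(0\oplus I)\,\overline\varphi(\partial)\Psi\Vert^2=\tfrac12\langle q,\Gamma(I-A^*A)q\rangle\le\tfrac12\langle q,\varepsilon^Nq\rangle,
\]
where the last step uses $A^*A=U^*\gamma U\succeq(1-\varepsilon)K$. The lemma now follows from $p|\langle\varphi,\Phi\rangle|^2\le\bra{\varphi}\mu\ket{\varphi}$.
\end{proof}

Write $d_j=K_{jj}$, $s_j=S_{jj}$, $\sigma_j=|s_j|^2$ and $r_j=d_j-\sigma_j$. Then $0\le d_j\le1$, $\sum_jd_j=4$ and $\sigma_j\le d_j^2$. The diagonal entries of $S^*S=K$, $K^2=K$ and $SK=S$ give, for each $j$,
\begin{equation}\label{row sums}
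\sum_{k\ne j}|S_{jk}|^2=r_j,\qquad\sum_{k\ne j}|K_{jk}|^2=d_j(1-d_j),\qquad\sum_{k\ne j}S_{jk}\overline{K_{jk}}=s_j(1-d_j).
\end{equation}
In particular, $\Vert q\Vert^2=\frac12\sum_jr_j\le2$. Since $I-K\succeq0$, we also have
\begin{equation}\label{off diagonal}
|K_{jk}|^2\le(1-d_j)(1-d_k)\qquad(j\ne k).
\end{equation}

Split $Nq=q_1+q_2$, where $q_1$ is multilinear and every monomial of $q_2$ contains a square. Then $q_2$ is orthogonal to $q$ and $q_1$, so
\begin{equation}\label{template}
\langle q,(N-5)(N-6)q\rangle=\big\Vert q_1-\tfrac{11}{2}q\big\Vert^2-\tfrac14\Vert q\Vert^2+\Vert q_2\Vert^2.
\end{equation}
We bound the two parts separately.

\subsection*{The multilinear part of $Nq$}
\begin{lemma}\label{multilinear part}
We have
\[
\big\Vert q_1-\tfrac{11}{2}q\big\Vert^2-\tfrac14\Vert q\Vert^2\le\sum_j\Big[(8d_j^2-2d_j)r_j+\sigma_j(1-d_j)(10d_j-1)\Big].
\]
\end{lemma}
\begin{proof}
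A term $x_l\partial_i$ keeps a monomial multilinear when $l=i$ or when $x_l$ is one of its two missing variables. So the coefficient of $\omega/(x_jx_k)$ in $q_1$ is
\[
(4-d_j-d_k)S_{jk}+\sum_{l\ne j,k}(S_{kl}K_{lj}+S_{jl}K_{lk})=(6-2d_j-2d_k)S_{jk}-s_jK_{jk}-s_kK_{kj},
\]
where we used $SK=S$. The same coefficient in $\frac{11}{2}q-q_1$ is therefore $T_{jk}+T_{kj}$, where
\[
T_{jk}=\alpha_jS_{jk}+s_jK_{jk},\qquad\alpha_j=2d_j-\tfrac14.
\]
By \eqref{row sums},
\[
\sum_{j<k}|T_{jk}+T_{kj}|^2\le2\sum_j\sum_{k\ne j}|T_{jk}|^2=2\sum_j\Big[\alpha_j^2r_j+\sigma_jd_j(1-d_j)+2\alpha_j\sigma_j(1-d_j)\Big].
\]
Subtracting $\frac14\Vert q\Vert^2=\frac18\sum_jr_j$ gives the stated bound.
\end{proof}

\subsection*{The part of $Nq$ containing squares}
\begin{lemma}\label{square part}
We have $\displaystyle\Vert q_2\Vert^2\le\sum_j\big[6d_j(1-d_j)-2\sigma_j(1-d_j)^2\big]$.
\end{lemma}
\begin{proof}
The monomials of $q_2$ are $x_l\,\omega/(x_ix_jx_k)$ with $i,j,k,l$ distinct, and each has squared norm $2$. The coefficient of this monomial is $K_{li}S_{jk}+K_{lj}S_{ik}+K_{lk}S_{ij}$. That is also the coefficient of $x_ix_jx_k$ in $L_lQ_l$, where
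\[
L_l=\sum_{i\ne l}K_{li}x_i,\qquad Q_l=\sum_{\substack{j<k\\ j,k\ne l}}S_{jk}x_jx_k.
\]
Using the commutation relation between $x_i$ and $\partial_i$, we obtain
\begin{equation}\label{product norm}
\tfrac12\Vert q_2\Vert^2\le\sum_l\Vert L_lQ_l\Vert^2=\sum_l\Vert L_l\Vert^2\Vert Q_l\Vert^2+\sum_l\Vert\overline{L_l}(\partial)Q_l\Vert^2.
\end{equation}
Here $\Vert L_l\Vert^2=d_l(1-d_l)$ and $\Vert Q_l\Vert^2=\Vert q\Vert^2-r_l\le2-r_l$.

For $j\ne l$, the coefficient of $x_j$ in $\overline{L_l}(\partial)Q_l$ is $\sum_{i\ne j,l}S_{ji}K_{il}=(1-d_l)S_{jl}-s_jK_{jl}$. Expanding the squares and using \eqref{row sums}, we find that the last sum in \eqref{product norm} equals
\[
\sum_j\Big[(1-d_j)^2r_j+\sigma_jd_j(1-d_j)-2\sigma_j(1-d_j)\Big]+2\re\sum_l\sum_{j\ne l}d_lS_{jl}\overline{s_jK_{jl}}.
\]
By \eqref{off diagonal} and the AM--GM inequality,
\[
2d_l|S_{jl}|\,|s_j|\,|K_{jl}|\le2d_l(1-d_l)|S_{jl}|^2+\tfrac12d_l\sigma_j(1-d_j).
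\]
Since $\sum_ld_l=4$, the double sum contributes at most $\sum_j[2d_j(1-d_j)r_j+2\sigma_j(1-d_j)]$. Substituting these bounds in \eqref{product norm} gives
\[
\tfrac12\Vert q_2\Vert^2\le\sum_j(1-d_j)\Big[d_j(2-r_j)+(1+d_j)r_j+\sigma_jd_j\Big]=\sum_j(1-d_j)\big[3d_j-\sigma_j(1-d_j)\big].\qedhere
\]
\end{proof}

\subsection*{Finishing the proof for one Bell pair}
Insert Lemmas \ref{multilinear part} and \ref{square part} in \eqref{template}, and recall that $r_j=d_j-\sigma_j$. The result is
\[
\langle q,(N-5)(N-6)q\rangle\le\sum_j\Big[6d_j-8d_j^2(1-d_j)+\sigma_j(-20d_j^2+17d_j-3)\Big].
\]
The quadratic $20d^2-25d+11$ has no real root, so $-20d^2+17d-3\le8(1-d)$ for all $d$. As $0\le\sigma_j\le d_j^2$, the $j$th summand is at most $6d_j$. Hence
\begin{equation}\label{twenty four}
\langle q,(N-5)(N-6)q\rangle\le24.
\end{equation}

For every integer $k\ge0$ we have
\[
\varepsilon^k\le\varepsilon^2+(1-\varepsilon^2)\frac{(k-5)(k-6)}{30}.
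\]
Indeed, this is an equality for $k=0$, it reduces to $(1-\varepsilon)(2-\varepsilon)\ge0$ for $k=1$, and for $k\ge2$ it holds because the last term is nonnegative. Combining it with Lemma \ref{test vector}, \eqref{twenty four} and $\Vert q\Vert^2\le2$, we get
\[
p\le\sqrt{1-\varepsilon}\,\Big(\varepsilon^2+\frac25(1-\varepsilon^2)\Big)=\frac25\sqrt{1-\varepsilon}\,\Big(1+\frac32\varepsilon^2\Big).
\]
Finally, $\varepsilon(1-\varepsilon)\le1/4$ and $\varepsilon^3(1-\varepsilon)\le27/256$, so
\[
(1-\varepsilon)\Big(1+\frac32\varepsilon^2\Big)^2=1-\varepsilon+\varepsilon\Big[3\varepsilon(1-\varepsilon)+\frac94\varepsilon^3(1-\varepsilon)\Big]\le1-\varepsilon+\varepsilon\Big[\frac34+\frac{243}{1024}\Big]\le1.
\]
Thus $p\le2/5$. The inequality $P_{\max}(\CS)\le P_{\max}(\Phi)$ was shown in the proof of Corollary \ref{main corollary}, and Theorem \ref{bell theorem} follows. \qed

\section{Conclusion}\label{section conclusion}
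Questions A and B are settled, but the exact constants are not. For a single gate we now have $2/27\le P_{\max}(\CS)\le2/5$. Inequality \eqref{twenty four} is sharp, so a better bound by our method would need a polynomial of higher degree or one adapted to the interferometer. Our proofs also allow arbitrary measurements, and the true value may depend on the restriction to photon counting.

For many qubits the main open problem is Conjecture \ref{main conjecture}. One known loss is in \eqref{glynn bound}, which sees only the $\ell_2$ norm of $MX$. Berkowitz and Devlin use the $\ell_1$ norm, which also detects how evenly the rows of $M$ are spread. A version of that gain which does not depend on $m$ might improve the exponent.

\subsection*{Further remarks}
\begin{itemize}
\item Theorem \ref{main theorem} also shows how much feed-forward is needed. Suppose that some modes are measured and removed early, and that the outcomes control $r$ two-position switches in the rest of the circuit. For a fixed setting of the switches, the measurements can be postponed to the end. The runs that use this setting then form a static scheme, which accepts only outcomes consistent with the setting. Summing over the settings, the states of Corollary \ref{main corollary} are produced with probability at most $2^re^{-n/120}$. A constant success probability therefore requires $\Omega(n)$ switches.
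\item As a route to Question B, Knill also asked whether a two-mode reduced state that dominates $\frac p2(\ket{00}\bra{00}+\ket{11}\bra{11})$ must have $p\le1/2$. Our proof uses all four modes, and we do not decide this two-mode question. No inequality linear in the state can prove it. Three photons in a Fourier interferometer give $(z_1^3+z_2^3+z_3^3-3z_1z_2z_3)/\sqrt{27}$, whose reduced state on two modes dominates $\frac29\ket{00}\bra{00}+\frac13\ket{11}\bra{11}$. Mixing this with the vacuum in the ratio $9:1$ gives $p=3/5$.
\end{itemize}

\end{document}
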